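\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\CC{\mathbb C}
\def\EE{\mathbb E}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[On the interpolation of injective tensor products]{On the interpolation of injective tensor products: a short proof and the remaining exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kouba's theorem says that complex interpolation commutes with the injective tensor product of two $\ell_p$-spaces when the exponents lie in $[1,2]$. Bayart, Pellegrino and Rueda proved that the corresponding formula for $m\geq3$ factors is false when the two exponents lie on opposite sides of $m/(m-1)$. We prove their theorem in a few lines, by applying the three-lines theorem to the trace. With another linear functional, the same method shows that the formula is false for every pair of distinct exponents, which answers a question of theirs.
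\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $m\geq2$ and, for $1\leq p\leq\infty$, let $E_p=\widehat\otimes_{i=1,\veps}^m\ell_p$ be the completed injective tensor product of $m$ copies of the complex space $\ell_p$. Given $1\leq p_0<p_1\leq\infty$ and $\theta\in(0,1)$, we consider the complex interpolation formula
\begin{equation}\label{eq:formula}
[E_{p_0},E_{p_1}]_\theta=E_{p_\theta},\qquad\text{where }\frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.
\end{equation}
As usual, it means that the natural identification of the two spaces is an isomorphism.

For $m=2$ and $p_1\leq2$, formula \eqref{eq:formula} is a theorem of Kouba \cite{Ko} (see also \cite{DM}). Galicer, Mansilla and Muro asked, in an early version of \cite{GMM}, whether it extends to $m\geq3$. This problem was solved by Bayart, Pellegrino and Rueda \cite[Theorem 2.5]{BPR}, who showed that \eqref{eq:formula} fails for every $\theta$ as soon as $p_0<m/(m-1)<p_1$. They compute the interpolation norm of the diagonal tensor by modifying an arbitrary analytic family of multilinear forms passing through it. An average over the circle, which rests on an arithmetic lemma about sums of powers of $m$, makes the family diagonal. A second average, over the symmetric group, makes it scalar. An independent counterexample for a narrower range of parameters, based on an idea of J.~T.~Rodr\'{\i}guez, appears in the later version of \cite{GMM}. It is obtained by interpolating Hardy--Littlewood type inequalities for the coefficients of a polynomial.

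Our purpose is to give a simpler proof of the theorem of Bayart, Pellegrino and Rueda, in its full range. We keep their diagonal tensor, but we bound its norm from below by testing it against one linear functional, the trace. The arithmetic lemma and the two reductions of analytic families are then unnecessary, and so are the Hardy--Littlewood inequalities. We only use the scalar three-lines theorem, H\"older's inequality and an identity for roots of unity. This identity is the orthogonality relation of the generalized Rademacher functions of Aron and Globevnik \cite{AG}, and the bound on the trace that it gives is a special case of an inequality of Zalduendo \cite{Za}. We include their one-line proofs.

Section \ref{sec:trace} contains the whole proof. Section \ref{sec:all} is a complement, on which that proof does not depend. There we change the tensor and the functional, and we show that for $m\geq3$ formula \eqref{eq:formula} fails for all $p_0<p_1$. This settles the case $p_1\leq m/(m-1)$, raised in \cite[Question 2.7]{BPR}, and the case $m/(m-1)\leq p_0<p_1\leq2$, left open in \cite{GMM}. To our knowledge this extension is new.

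We now fix some notation. The conjugate exponent of $p$ is $p^*$, the unit vectors are $e_1,e_2,\dots$, and $\langle v,x\rangle=\sum_iv_ix_i$. A tensor $u\in E_p$ is regarded as an $m$-linear form on finitely supported sequences, through
$$(v(1)\otimes\cdots\otimes v(m))(x(1),\dots,x(m))=\langle v(1),x(1)\rangle\cdots\langle v(m),x(m)\rangle.$$
The finitely supported vectors of the unit ball of $\ell_{p^*}$ form a norming set for $\ell_p$. Hence, for all $1\leq p\leq\infty$,
\begin{equation}\label{eq:norm}
\|u\|_{E_p}=\sup\big\{|u(x(1),\dots,x(m))|;\ x(j)\text{ finitely supported},\ \|x(j)\|_{p^*}\leq1\big\}.
\end{equation}
In particular $E_{p_0}\subset E_{p_\theta}\subset E_{p_1}$ contractively. We put
$$E=[E_{p_0},E_{p_1}]_\theta,\qquad q_0=p_0^*,\qquad q_1=p_1^*,\qquad q_\theta=p_\theta^*,$$
so that $1/q_\theta=(1-\theta)/q_0+\theta/q_1$. As in \cite{BPR}, we disprove \eqref{eq:formula} by showing that $\|T\|_E/\|T\|_{E_{p_\theta}}$ is unbounded on finitely supported tensors $T$. By the closed graph theorem, $E_{p_\theta}$ is then not even contained in $E$.

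\section{Interpolation of tensor products and the trace}\label{sec:trace}

Here is the theorem of Bayart, Pellegrino and Rueda, with an explicit rate.

\begin{theorem}\label{thm:main}
Let $m\geq3$, $1\leq p_0<m^*<p_1\leq\infty$ and $\theta\in(0,1)$. Then
$$\big[\widehat\otimes_{i=1,\veps}^m\ell_{p_0},\widehat\otimes_{i=1,\veps}^m\ell_{p_1}\big]_\theta\neq\widehat\otimes_{i=1,\veps}^m\ell_{p_\theta}.$$
More precisely, the numbers $\alpha=(1-\theta)\big(1-\frac m{q_0}\big)$ and $\beta=\theta\big(\frac m{q_1}-1\big)$ are positive and, for every $n\geq1$, the tensor $T_n=\sum_{i=1}^ne_i\otimes\cdots\otimes e_i$ satisfies
$$\|T_n\|_E\geq n^{\min(\alpha,\beta)}\,\|T_n\|_{E_{p_\theta}}.$$
\end{theorem}

All we need from interpolation theory is the scalar-valued case of the basic interpolation inequality \cite[Theorem 4.1.2]{BL}.

\begin{lemma}\label{lem:functional}
Let $\tau$ be a linear functional on $E_{p_1}$ whose norm on $E_{p_j}$ is at most $M_j$, for $j=0,1$. Then $|\tau(u)|\leq M_0^{1-\theta}M_1^\theta\|u\|_E$ for all $u\in E$.
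\end{lemma}

\begin{proof}
By definition, $\|u\|_E$ is the infimum of $\|f\|=\max_{j=0,1}\sup_{t\in\mathbb R}\|f(j+it)\|_{E_{p_j}}$ over the admissible analytic functions $f$ on the strip $0\leq\Re\zeta\leq1$ with $f(\theta)=u$. The three-lines theorem, applied to $\tau\circ f$, gives $|\tau(u)|\leq M_0^{1-\theta}M_1^\theta\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis reads $q_1<m<q_0$, so $\alpha,\beta>0$. Let $z=(z_1,\dots,z_n)$ have independent coordinates, each uniformly distributed on the $m$-th roots of unity. Since $z_i^m=1$ and $\EE z_i^k=0$ for $0<k<m$, the expectation of $z_{i_1}\cdots z_{i_m}$ is $1$ if $i_1=\dots=i_m$, and $0$ otherwise. The trace therefore has two expressions:
$$\tau(u):=\sum_{i=1}^nu(e_i,\dots,e_i)=\EE\,u(z,\dots,z).$$
By \eqref{eq:norm}, the first one shows that $\tau$ has norm at most $n$ on $E_{p_1}$, and the second one that it has norm at most $\|z\|_{q_0}^m=n^{m/q_0}$ on $E_{p_0}$. Lemma \ref{lem:functional} gives
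$$n=\tau(T_n)\leq n^{(1-\theta)m/q_0+\theta}\,\|T_n\|_E,\qquad\text{that is,}\qquad\|T_n\|_E\geq n^\alpha.$$
On the other hand, by H\"older's inequality,
$$|T_n(x(1),\dots,x(m))|\leq\prod_{j=1}^m\Big(\sum_{i=1}^n|x_i(j)|^m\Big)^{1/m}\leq n^{\max(0,\,1-m/q_\theta)}\prod_{j=1}^m\|x(j)\|_{q_\theta}.$$
As $1-m/q_\theta=\alpha-\beta$, this says that $\|T_n\|_{E_{p_\theta}}\leq n^{\alpha-\min(\alpha,\beta)}$, and the proof is complete.
\end{proof}

\begin{remark}
Nothing is lost by using a single functional. The same application of H\"older's inequality at the two endpoints gives $\|T_n\|_E\leq\|T_n\|_{E_{p_0}}^{1-\theta}\|T_n\|_{E_{p_1}}^{\theta}\leq n^\alpha$, so we recover the exact value $\|T_n\|_E=n^\alpha$ found in \cite{BPR}.
\end{remark}

\section{Random signs and the remaining exponents}\label{sec:all}

The proof above only requires a functional with two expressions, one suited to each endpoint. By choosing a different one, we can remove the condition on $m^*$.

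\begin{theorem}\label{thm:all}
Let $m\geq3$, $1\leq p_0<p_1\leq\infty$ and $\theta\in(0,1)$. Then $\|T\|_E/\|T\|_{E_{p_\theta}}$ is unbounded on the nonzero finitely supported tensors. In particular, \eqref{eq:formula} is false.
\end{theorem}

This time we rely on two classical estimates. The first is Khintchine's inequality \cite[1.10]{DJT}. The second is the bound of Bennett, Goodman and Newman \cite{BGN} for the norm of a random sign matrix. Both pass from real to complex vectors by separating real and imaginary parts.

\begin{lemma}\label{lem:classical}
There are constants $B_s$ and $K_s$, depending only on $s$, such that the following statements hold for all integers $n,N\geq1$.
\begin{enumerate}
\item If $1\leq s<\infty$, then for all $\xi\in\CC^N$,
$$\Big(2^{-N}\sum_{\omega\in\{-1,1\}^N}|\langle\omega,\xi\rangle|^s\Big)^{1/s}\leq B_s\|\xi\|_2.$$
\item If $2\leq s<\infty$, then there exist $a_1,\dots,a_n\in\{-1,1\}^N$ such that, for all $\xi\in\CC^N$,
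$$\Big(\sum_{k=1}^n|\langle a_k,\xi\rangle|^s\Big)^{1/s}\leq K_s\max\big(N^{1/2},n^{1/s}\big)\|\xi\|_2.$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We write the proof for $m=3$. For larger $m$, one appends $m-3$ copies of $e_1$ to the factors of $T$ and to the arguments of $u$ below, and no estimate changes.

Put $p=p_\theta$, and note that $p_0<p<\infty$ and $q_1<\infty$. Let $N\geq1$, $n=\lfloor N^p\rfloor$ and $D=2^N$. Take the vectors $a_k=(a_{k,i})_{i=1}^N$ given by Lemma \ref{lem:classical}(2) for $s=2p$. We identify $\{-1,1\}^N$ with $\{1,\dots,D\}$, so that the Rademacher functions $r_i(\omega)=\omega_i$ become finitely supported sequences. They satisfy $\langle r_i,r_j\rangle=D\delta_{i,j}$ and, by Lemma \ref{lem:classical}(1),
\begin{equation}\label{eq:khintchine}
\Big\|\sum_{i=1}^Nb_ir_i\Big\|_s\leq B_sD^{1/s}\|b\|_2\qquad(b\in\CC^N,\ 1\leq s<\infty).
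\end{equation}
Set $f_k=\sum_{i=1}^Na_{k,i}r_i$ and $T=\sum_{k=1}^nf_k\otimes f_k\otimes e_k$. Our functional is
$$\tau(u):=\sum_{k=1}^nu(f_k,f_k,e_k)=\sum_{i,j=1}^Nu\Big(r_i,r_j,\sum_{k=1}^na_{k,i}a_{k,j}e_k\Big).$$
By the first expression and \eqref{eq:khintchine}, its norm on $E_{p_1}$ is at most $B_{q_1}^2nND^{2/q_1}$. The second expression involves only vectors of signs, of lengths $D$, $D$ and $n$. So its norm on $E_{p_0}$ is at most $N^2D^{2/q_0}n^{1/q_0}$, even when $q_0=\infty$. Since $\tau(T)=\sum_k\langle f_k,f_k\rangle^2=nN^2D^2$, Lemma \ref{lem:functional} yields
\begin{equation}\label{eq:lower}
\|T\|_E\geq B_{q_1}^{-2\theta}\,n^{(1-\theta)/p_0}N^\theta D^{2/p}.
\end{equation}

We turn to the norm of $T$ in $E_p$. Let $x$ be finitely supported with $\|x\|_{p^*}\leq1$, and let $\xi=(\langle r_i,x\rangle)_{i=1}^N$. By \eqref{eq:khintchine} and duality, $\|\xi\|_2\leq B_pD^{1/p}$. Since $\langle f_k,x\rangle=\langle a_k,\xi\rangle$ and $n^{1/(2p)}\leq N^{1/2}$, the choice of the $a_k$ gives
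$$\Big(\sum_{k=1}^n|\langle f_k,x\rangle|^{2p}\Big)^{1/(2p)}\leq K_{2p}B_pN^{1/2}D^{1/p}.$$
We apply H\"older's inequality with exponents $2p,2p,p^*$ to
$$T(x,y,w)=\sum_{k=1}^n\langle f_k,x\rangle\langle f_k,y\rangle w_k$$
and obtain
\begin{equation}\label{eq:upper}
\|T\|_{E_p}\leq K_{2p}^2B_p^2\,ND^{2/p}.
\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, there is $c>0$, independent of $N$, such that
$$\frac{\|T\|_E}{\|T\|_{E_p}}\geq c\left(\frac{\lfloor N^p\rfloor^{1/p_0}}{N}\right)^{1-\theta}.$$
The right-hand side tends to infinity with $N$ because $p>p_0$.
\end{proof}

\begin{remark}
In \cite{GMM} the problem is stated in finite dimension: are the identity maps
$$\iota_d:\otimes_{i=1,\veps}^m\ell_{p_\theta}^d\longrightarrow\big[\otimes_{i=1,\veps}^m\ell_{p_0}^d,\otimes_{i=1,\veps}^m\ell_{p_1}^d\big]_\theta$$
bounded uniformly in $d$? The space on the right embeds contractively into $E$. Thus Theorem \ref{thm:all} gives $\sup_d\|\iota_d\|=\infty$ whenever $m\geq3$ and $p_0<p_1$.
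\end{remark}

\begin{question}
Let $m\geq3$ and $p_0<p_1$. What is the exact order of growth of $\|\iota_d\|$ as $d\to\infty$?
\end{question}

\end{document}
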